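\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\newcommand{\ve}{\varepsilon}
\newcommand{\pp}{\partial}
\newcommand{\bfe}{\mathbf e}
\newcommand{\bfn}{\mathbf n}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Per}{Per}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Equilibria of every mass and every genus]{Compact equilibria of every mass and every genus in the liquid drop model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The equilibria of Gamow's liquid drop model are the bounded regions $\Omega\subset\R^3$ of given volume $m$ for which
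$$
H_{\pp\Omega}(y)+\int_\Omega\frac{dy'}{|y-y'|}
$$
is constant on $\pp\Omega$. For large $m$, del Pino, Musso and Z\'u\~niga found equilibria shaped like a necklace of pearls. We show that such necklaces exist for every $m>0$. For each $n\ge3$ there is one with $n$ pearls at every mass in an interval $(0,m_n)$, where $m_n\sim 2\pi n/\log n$. For large $n$ they form a continuous curve, which starts at a ring of $n$ tangent balls, runs through the whole family of Delaunay unduloids, and ends at a torus of revolution. We also prove that for every $m>0$ and every $g\ge0$ there are infinitely many non-congruent equilibria of volume $m$ bounded by a connected embedded surface of genus $g$.
\end{abstract}

\maketitle

\section{Introduction}

The liquid drop energy of a bounded open set $\Omega\subset\R^3$ is
$$
\E(\Omega)=\Per(\Omega)+D(\Omega),\qquad D(\Omega)=\frac12\int_\Omega N_\Omega,\qquad N_\Omega(y)=\int_\Omega\frac{dy'}{|y-y'|}.
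$$
It comes from the description of the atomic nucleus as a uniformly charged incompressible fluid, due to Gamow \cite{Gamow} and to Bohr and Wheeler \cite{BW}. The perimeter accounts for surface tension, $D$ for electrostatic repulsion, and the volume, or mass, $m=|\Omega|$ for the number of nucleons. We refer to \cite{CMT} for a survey. A set is critical for $\E$ at fixed volume when
\begin{equation}\label{EL}
H_{\pp\Omega}+N_\Omega=\lambda\quad\hbox{on }\pp\Omega
\end{equation}
for some $\lambda\in\R$. Here $H$ is the sum of the principal curvatures, equal to $2$ on the unit sphere. By a solution we mean a bounded open set whose boundary is an embedded $C^{2,\alpha}$ surface satisfying \eqref{EL}. The exponent $\alpha\in(0,1)$ is fixed throughout.

Balls solve \eqref{EL}. Without the term $N_\Omega$, they would be the only connected solutions, by Alexandrov's theorem. They are also the only minimizers. After a series of works including \cite{KM,FKN}, Chodosh and Gianocca \cite{CG} proved the conjecture of \cite{CP} that balls are the unique minimizers for $m\le m_*\approx3.51$ and that no minimizer exists for $m>m_*$.

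Less is known about other critical points. Branches bifurcating from balls were obtained by Frank \cite{Frank} at $m=10$, and by De Regibus, Grossi and Musso \cite{DGM} at a sequence of masses. Ren and Wei \cite{RW1,RW2} found tori of revolution, and pairs of such tori, of large mass. For small mass, del Pino, Frank and Musso \cite{dPFM} constructed two nearly round lobes joined by a neck. Numerical studies of the branches can be found in \cite{XuDu}.

Our starting point is the theorem of del Pino, Musso and Z\'u\~niga \cite{dPMZ}. Given a small neck size $a$, it provides for all sufficiently large $m$ a solution close to a Delaunay unduloid of neck size $a$ coiled along a large circle. Averkiou, del Pino and Musso \cite{AdPM} extended it to every $a\in(0,\frac12)$ and found the correct leading coefficient of the mass. In both papers $a$ stays in a compact subset of $(0,\frac12)$ while the number $n$ of periods tends to infinity, and this forces $m$ to be large.

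In this paper we remove the restrictions on the mass, on the number of pearls and on the neck size, and then the restriction on the topology.

\subsection{Unduloids and necklaces}\label{sec:del}
For $0<a\le\frac12$ put
$$
b=1-a,\qquad \tau=ab,\qquad \ve=b-a .
$$
As in \cite{MP,CM}, we write the unduloid $\Sigma(a)$ with $H=2$ and neck radius $a$ in conformal coordinates,
$$
Y(t,\theta)=(x(t)\cos\theta,\,x(t)\sin\theta,\,z(t)),
$$
where
\begin{equation}\label{ode}
x''=(1-2\tau)x-2x^3,\quad z'=x^2+\tau,\qquad x(0)=a,\quad x'(0)=z(0)=0 .
\end{equation}
Then $x'^2+z'^2=x^2$, that is, $x'^2=(x^2-a^2)(b^2-x^2)$. The function $x$ is even and $2\ell$-periodic, and it increases from $a$ to $b$ on $[0,\ell]$. The axial period $T=2z(\ell)$ is the perimeter of Delaunay's rolling ellipse \cite{Eells}. Explicitly,
\begin{equation}\label{periods}
\ell=\int_0^{\pi/2}\frac{d\phi}{\sqrt{a^2\cos^2\phi+b^2\sin^2\phi}},\qquad
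T=2\int_0^{\pi/2}\sqrt{1-\ve^2\sin^2\phi}\,d\phi .
\end{equation}
For the cylinder $a=\frac12$ these formulas define $\ell=T=\pi$. The outer normal is $\nu=x^{-1}(z'\cos\theta,z'\sin\theta,-x')$. The Jacobi operator is $x^{-2}L$, with
$$
L=\pp_t^2+\pp_\theta^2+q,\qquad q=2x^2+2\tau^2x^{-2}.
$$
We denote by $A$ and $V$ the area and the enclosed volume of one period, and set
$$
\cM(a)=\frac{2\pi\tau T^2}{V}.
$$
This function increases strictly from $\cM(0^+)=0$ to $\cM(\frac12)=2\pi$; see \cite{AdPM} or Lemma \ref{lem:del} below.

Let $\cR_\phi$ be the rotation by $\phi$ in the $(y_2,y_3)$-plane, and let $2\pi R=nT$. The map used in \cite{CM,dPMZ} to coil $n$ periods of $\Sigma(a)$ is
$$
X(y)=\cR_{y_3/R}\,(y_1,R+y_2,0).
$$
For small necks we prefer a map that keeps the pearls round. Fix a smooth odd function $\varphi$ equal to $1$ on $[\frac12,\infty)$. For $0\le y_3\le T$ put
$$
X^\flat(y)=\cR_{\pi/n}\Big(\frac{T}{2\sin(\pi/n)}\,\bfe_2+\cR_{\frac\pi n\varphi(y_3-T/2)}\big(y-\tfrac T2\bfe_3\big)\Big),
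$$
and extend by $X^\flat(y+T\bfe_3)=\cR_{2\pi/n}X^\flat(y)$. The extension is smooth, because for $|y_3|\le\frac{T-1}2$ it is the translation by $\frac T2\cot(\frac\pi n)\bfe_2$. Let $\Phi$ be a convex combination of $X$ and $X^\flat$ whose coefficients depend continuously on $a$, with $\Phi=X^\flat$ for $a\le\frac18$ and $\Phi=X$ for $a\ge\frac14$.

These three maps turn the translation by $T\bfe_3$ into $\cR_{2\pi/n}$, and they commute with the reflections in $y_1$ and in $y_3$. Each of them equals
\begin{equation}\label{near}
y+R\bfe_2+O(1/n)\quad\hbox{in }C^k(\{|y|\le10\}),\hbox{ for every }k.
\end{equation}
Hence, for large $n$, $\Phi$ is a bi-Lipschitz embedding of $\{y_1^2+y_2^2\le1\}/nT\mathbb Z\bfe_3$, with constants independent of $n$ and $a$. We call $\tilde Y=\Phi\circ Y$ the \emph{coiled unduloid}, and write $\tilde\nu$ for its outer normal.

\subsection{Main results}
The first theorem concerns necklaces.

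\begin{theorem}\label{teo1}
For every $n\ge3$ there is $m_n>0$ with the following property. For every $0<m<m_n$, Problem \eqref{EL} has a solution of volume $m$ which is a solid torus, has the symmetries of a regular $n$-gon, and consists of $n$ pearls joined by $n$ necks. Moreover,
$$
m_n=\frac{2\pi n}{\log n}\Big(1+O\Big(\frac1{\log n}\Big)\Big).
$$
There is an absolute constant $n_0$ such that, for $n\ge n_0$, these solutions belong to a continuous curve of solutions $\Omega_{n,a}$, $0<a\le\frac12$, for which:
\begin{enumerate}
\item[(i)] up to a dilation, $\pp\Omega_{n,a}$ is a normal graph of size $O(a/\log n)$ over the coiled unduloid of neck size $a$;
\item[(ii)] $|\Omega_{n,a}|=\cM(a)\,\frac n{\log n}\,\big(1+O(\frac1{\log n})\big)$;
\item[(iii)] as $a\to0$ the dilated sets converge to a ring of $n$ tangent unit balls, while $\Omega_{n,1/2}$ is a solid torus of revolution.
\end{enumerate}
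The estimates are uniform in $a\in(0,\frac12]$.
\end{theorem}

Thus every mass $m>0$ carries infinitely many necklaces. If $m$ is small, all $n\ge3$ occur. If $m$ is large, all $n\ge(1+o(1))\frac{m\log m}{2\pi}$ occur. The constant $2\pi$ cannot be improved among small perturbations of coiled unduloids; see Remark \ref{rem:sharp}. Restricting $a$ to a compact subset of $(0,\frac12)$ gives the existence results of \cite{dPMZ,AdPM}, which are not used in the proof.

The second theorem shows that, at any given mass, there is no restriction on the genus.

\begin{theorem}\label{teo2}
For every $m>0$ and every integer $g\ge0$, Problem \eqref{EL} has infinitely many pairwise non-congruent solutions of volume $m$ whose boundary is a connected surface of genus $g$.

More precisely, there are absolute constants $c,C>0$ such that, whenever
$$
n\ge C(g+1),\qquad 0<m\le \frac{c\,n}{(\log n)^6},
$$
there is such a solution made of $n$ nearly round pearls joined by small necks, with diameter comparable to $m^{1/3}n^{2/3}$. For $g=0$, every $n\ge2$ is allowed.
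\end{theorem}

The case $g=0$, $n=2$ is the configuration treated in \cite{dPFM}. To our knowledge, no solution of genus at least two was known for any mass.

The exponent $6$ has not been optimized. For $n<n_0$ we do not follow the necklaces beyond small masses. The torus in Theorem \ref{teo1}(iii) is thin, like those of \cite{RW1}, but we do not prove that they coincide.

\section{Scheme of the proofs}\label{sec2}

Let $\gamma>0$. If
\begin{equation}\label{ELg}
H_{\pp\tilde\Omega}+\gamma N_{\tilde\Omega}=\lambda\quad\hbox{on }\pp\tilde\Omega,
\end{equation}
then $\Omega=\gamma^{1/3}\tilde\Omega$ solves \eqref{EL}, with another multiplier, and has mass $\gamma|\tilde\Omega|$. We solve \eqref{ELg} by two constructions, which share their analytic tools.

A \emph{chart} of an unduloid is a set $[t_0-1,t_0+1]\times S^1$. Since $|x'|\le x$, the radius $x$ changes by a bounded factor on each chart. For $k=0,2$ we use the norms
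\begin{equation}\label{norm}
\|h\|_k=\sup_{t_0}\ x(t_0)^{-4/3}\,\|h\|_{C^{k,\alpha}([t_0-1,t_0+1]\times S^1)} .
\end{equation}
We call $h$ \emph{symmetric} if it is even and $2\ell$-periodic in $t$ and invariant under $\theta\mapsto\pi-\theta$.

\begin{theorem}\label{teo3}
There are $n_0$ and $C$ such that the following holds for all $n\ge n_0$ and $a\in(0,\frac12]$. There exist a symmetric function $h$ and numbers $\gamma>0$, $\lambda$ such that $\tilde Y+h\tilde\nu$ parametrizes the boundary of a solid torus $\tilde\Omega$ which solves \eqref{ELg}, and
$$
\|h\|_2\le\frac{Ca}{\log n},\qquad
\Big|\frac{\gamma V\log n}{\cM(a)}-1\Big|+\Big|\frac{|\tilde\Omega|}{nV}-1\Big|\le\frac C{\log n}.
$$
The number $\gamma$ and the surface depend continuously on $a$, the latter in $C^2$. For $a<\frac12$ the cross-section at $t=0$ has smaller area than the one at $t=\ell$. For $a=\frac12$, $h$ does not depend on $t$.
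\end{theorem}

The second construction starts from tangent unit balls. Consider points $p_1,\dots,p_n\in\R^3$, $n\ge2$, at mutual distance at least $2$, and a finite group $G\subset O(3)$ that permutes them. An \emph{edge} is a pair $e=\{i,j\}$ with $|p_i-p_j|=2$. In that case we write $i\sim j$ and $\bfn_{ij}=\frac12(p_j-p_i)$. All families of numbers or vectors indexed by points or by pairs of points are understood to be $G$-equivariant. The Coulomb force between two of the balls is
$$
f^0_{ij}=\Big(\frac{4\pi}3\Big)^2\frac{p_i-p_j}{|p_i-p_j|^3}.
$$

\begin{definition}\label{def:adm}
The configuration is \emph{$K$-admissible} if the following hold.
\begin{enumerate}
\item[(A1)] The graph of edges is connected, and all other pairs are at distance at least $\frac52$. A ball of radius $s\ge1$ contains at most $Ks$ of the points.
\item[(A2)] There is a linear map from families of numbers $(d_e)$ to families of vectors $(v_i)$ such that $(v_j-v_i)\cdot\bfn_{ij}=d_{ij}$ for $i\sim j$, and $|v_i-v_j|\le K|p_i-p_j|\max_e|d_e|$ for all $i,j$.
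\item[(A3)] For every family of vectors $f_{ij}=-f_{ji}$, $i\ne j$, there is a unique family of numbers $S_e(f)$ with
$$
\sum_{j\ne i}f_{ij}+\sum_{j\sim i}S_{ij}(f)\,\bfn_{ij}=0\quad\hbox{for all }i.
$$
\item[(A4)] The numbers $s_e=S_e(f^0)$ satisfy $K^{-1}\le s_e\le K\log n$. Put $s_{ij}=0$ if $i\not\sim j$. Whenever $|f_{ij}|\le|p_i-p_j|^{-2}+s_{ij}$ for all $i\ne j$, we have $|S_e(f)|\le Ks_e$ for all $e$.
\end{enumerate}
\end{definition}

In mechanical terms, the framework is rigid and statically determinate within its symmetry class, and the Coulomb forces put every edge under tension.

\begin{theorem}\label{teo4}
For every $K$ there is $c_K>0$ with the following property. Given a $K$-admissible configuration of $n$ points and $0<m\le c_K\,n(\log n)^{-6}$, there is a $G$-invariant solution $\tilde\Omega$ of \eqref{ELg} with $\lambda=2$ and $\gamma|\tilde\Omega|=m$.

It has the form $\Psi(\cO)$. Here $\cO$ is the union of the balls $B(p_i,1)$ with a neck of radius $a_e$ opened at each contact point, $\Psi$ is a homeomorphism of $\R^3$, and
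$$
\Lip(\Psi-{\rm id})=o(1),\qquad \gamma=(1+o(1))\frac{3m}{4\pi n},\qquad a_e=(1+o(1))\frac{\gamma s_e}{2\pi}.
$$
The terms $o(1)$ tend to $0$ with $m(\log n)^6/n$, uniformly for fixed $K$. In particular, $\pp\tilde\Omega$ is connected and its genus is the first Betti number of the graph.
\end{theorem}

It is the uniformity in $n$ that allows any mass to be reached. The configurations we need are given by the next lemma, proved in the appendix.

\begin{lemma}\label{lem:conf}
For $n\ge3$, the regular $n$-gon of side $2$, with its full symmetry group, is $K$-admissible for some $K=K(n)$. Furthermore, there are absolute constants $K,C$ such that for all $g\ge0$ and $n\ge C(g+1)$, and also for $g=0$ and all $n\ge2$, some $K$-admissible configuration of $n$ points has first Betti number $g$.
\end{lemma}

\begin{proof}[Proof of Theorems \ref{teo1} and \ref{teo2}]
For $n\ge n_0$ let $\Omega_{n,a}=\gamma^{1/3}\tilde\Omega$, with $\gamma$ and $\tilde\Omega$ from Theorem \ref{teo3}. Statements (i) and (ii) are then immediate. So is (iii): as $a\to0$, $\Sigma(a)$ tends to a chain of unit spheres, which $X^\flat$ maps onto unit spheres, while $\Phi=X$ at $a=\frac12$. Put $m_n=|\Omega_{n,1/2}|$. The mass is continuous in $a$ and tends to $0$ with $a$, so it takes every value in $(0,m_n)$ at some $a<\frac12$. For $3\le n<n_0$ we apply Theorem \ref{teo4} to the regular $n$-gon.

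The second part of Theorem \ref{teo2} follows from Theorem \ref{teo4} and Lemma \ref{lem:conf}. Indeed, by (A1) the diameter of the configuration is comparable to $n$. For fixed $m$ and $g$ all large $n$ are allowed, and the diameters tend to infinity. This gives the first part.
\end{proof}

Theorems \ref{teo3} and \ref{teo4} are proved by Lyapunov--Schmidt reductions. With the weight $x^{4/3}$, the estimates for the curvature (\S\ref{sec3}) and for the inverse of the Jacobi operator (\S\ref{sec5}) stay uniform as a neck closes. The Coulomb term is treated in \S\ref{sec4} as a holomorphic function of a Lipschitz deformation of space, and only rough bounds on it are needed. The reason is that the reduced equations are not obtained by expansion. In \S\ref{sec6} we read them off from exact identities: the dilation identity for necklaces, and the balance of forces on each pearl for clusters.

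Several ideas come from earlier work. The coiled unduloid, with $\gamma$ used to cancel the radial force, is the ansatz of \cite{dPMZ}. Gluing spheres along a balanced graph goes back to Kapouleas \cite{Kap}, and the flux formula is that of Korevaar, Kusner and Solomon \cite{KKS}. Chains and networks of spheres whose neck sizes are dictated by an external field were built by Butscher and Mazzeo \cite{BM} and by Butscher \cite{B1,B2}. Weighted spaces with a separate treatment of the low Fourier modes are used by Mazzeo and Pacard \cite{MP}. Near the cylinder we divide by the amplitude, as in the theorem of Crandall and Rabinowitz \cite{CR}.

\subsection*{Conventions}
The positive constants $C$, $c$, $r$ may change from line to line. They never depend on $n$, $\gamma$ or the neck sizes; for clusters they may depend on $K$. For necklaces, $n$ is always larger than an absolute constant.

We extend nonlinear maps holomorphically to complex-valued functions in order to use Cauchy's estimates. A holomorphic map bounded by $M$ on a ball of radius $\rho$ is $2M/\rho$-Lipschitz on the ball of radius $\rho/2$. If it is bounded by $M\|h\|^2$, its derivative is bounded by $4M\|h\|$ on that smaller ball. Fixed points are always sought among real functions.

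The following facts about unduloids are verified in the appendix. Part (iii) is due to \cite{AdPM}.

\begin{lemma}\label{lem:del}
Let $0<a\le\frac12$ and $\dot T=dT/da$.
\begin{enumerate}
\item[(i)] We have $0<q\le2$, $\int_0^\ell q\le2\pi$, and $e^{-2\pi}ae^t\le x(t)\le ae^t$ on $[0,\ell]$.
\item[(ii)] We have $2\le T\le\min\{\pi,2+4\sqrt a\}$, $\dot T\ge0$, and $T-a\dot T\ge2$.
\item[(iii)] We have $A=3V+\pi\tau T$. As $a$ grows, $V$ decreases from $4\pi/3$ to $\pi^2/4$ and $\cM$ increases strictly.
\item[(iv)] Fix $s<1$. The zone $|y_3-\frac T2|\le s$ of $\Sigma(a)$, translated by $-\frac T2\bfe_3$, depends smoothly on $a$ up to $a=0$, where it is a zone of the unit sphere.
\end{enumerate}
\end{lemma}

\section{Expansion of the curvature}\label{sec3}

We begin with a local remark. By \eqref{ode}, the immersions $Y/x(t_0)$ on the charts of an unduloid have uniformly bounded derivatives of every positive order and uniformly positive definite metrics. The same is true of all the reference surfaces used below. The mean curvature of an immersion is a polynomial in its first and second derivatives, multiplied by the power $-3/2$ of the determinant of the metric. Therefore, on a chart and for vector fields $u$ with $\|Du\|_{C^{1,\alpha}}<rx$, scaling gives
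\begin{equation}\label{local}
x^2\big(H(Y+u)-H(Y)\big)=-\Lambda u+Q[u],\qquad \|Q[u]\|_{C^{0,\alpha}}\le\frac Cx\|Du\|_{C^{1,\alpha}}^2 .
\end{equation}
Here $\Lambda$ is linear and annihilates constants, and $Q$ is holomorphic. Where $H(Y)$ is constant, $x^{-2}\Lambda u$ is the Jacobi operator applied to $u\cdot\nu$. In particular $\Lambda u=L(u\cdot\nu)$ on an unduloid, and this vanishes if $u$ is a Killing field.

\subsection{Necklaces}
Let $\mathcal A(h)$ and $\mathcal V(h)$ be $1/n$ times the area and the oriented enclosed volume of the closed surface $\tilde Y+h\tilde\nu$.

\begin{prop}\label{prop:H}
For symmetric $h$ with $\|h\|_2<r$,
\begin{equation}\label{expH}
x^2\big(H(\tilde Y+h\tilde\nu)-2\big)=-Lh+Q(h)+P(h).
\end{equation}
The maps $Q,P,\mathcal A,\mathcal V$ are holomorphic, and
\begin{gather*}
\|Q(h)\|_0\le C\|h\|_2^2,\qquad \|P(h)\|_0\le\frac Cn\,(\tau+\|h\|_2),\\
|\mathcal A(h)-A|+|\mathcal V(h)-V|\le C\Big(\frac\tau n+\|h\|_2\Big).
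\end{gather*}
\end{prop}

\begin{proof}
Let $Q(h)=Q[h\nu]$ be the remainder in \eqref{local} for the straight unduloid. On a chart it is $O(\|h\|_2^2\,x^{5/3})$, which gives the first bound. Then
$$
P(h)=x^2\big(H(\tilde Y+h\tilde\nu)-H(Y+h\nu)\big).
$$
This vanishes wherever $\Phi$ is a rigid motion. On the rest of the surface $x\ge c$. For $a\ge\frac18$ this is clear, and for $a\le\frac18$ it follows from Lemma \ref{lem:del}(iv). Hence \eqref{near} gives $\|P(h)\|_0\le C/n$, and so $\|P(h)-P(0)\|_0\le C\|h\|_2/n$.

The area element is $O(x^2)\,dt\,d\theta$, and $\int_0^\ell x^2\le C$. The difference $\mathcal V(h)-\mathcal V(0)$ is the integral over one period of $h+\frac12Hh^2+\frac13\kappa h^3$, where $H$ and the Gauss curvature $\kappa=O(x^{-2})$ are those of $\tilde Y$. Thus $\mathcal A$ and $\mathcal V$ are bounded and holomorphic.

It remains to show that $P(0)$, $\mathcal A(0)-A$ and $\mathcal V(0)-V$ are $O(\tau/n)$. For $a\ge\frac18$ this follows from \eqref{near}. For $a\le\frac18$ the three quantities come only from the zone $|y_3-\frac T2|\le\frac12$. In coordinates centred at the bulge, and up to a rigid motion, $\Phi$ is there the map $y\mapsto\cR_{s\varphi(y_3)}y$ with $s=\pi/n$. By Lemma \ref{lem:del}(iv), the three quantities are smooth functions of $(s,a)$ up to $a=0$. They vanish for $s=0$. They also vanish for $a=0$, because for small $s$ this map is a diffeomorphism of the closed unit ball which moves the two caps $|y_3|\ge\frac12$ rigidly. So they are $O(sa)$.
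\end{proof}

\subsection{Clusters}\label{sec:cl}
Fix a $K$-admissible configuration. We work with parameters
\begin{equation}\label{param}
\gamma=\vartheta_0\,\frac{3m}{4\pi n},\qquad a_e=\vartheta_e\,\frac{\gamma s_e}{2\pi},\qquad \vartheta_0,\vartheta_e\in[\tfrac12,2].
\end{equation}
If $c_K$ is small, then $\gamma$ is small and
\begin{equation}\label{sizes}
\gamma\log n\le\gamma^{5/6},\qquad c\gamma\le a_e\le C\gamma^{5/6}.
\end{equation}
For clusters, $o(1)$ refers to $\gamma\to0$ under \eqref{sizes}.

Put $B_i=B(p_i,1)$ and $o_e=\frac12(p_i+p_j)$ for $e=\{i,j\}$. The point $o_e$ is at distance at least $\sqrt3$ from all the other centres, and contact points on the same sphere are at distance at least $1$. So the balls $B(o_e,\frac14)$ are disjoint, and each meets only two spheres.

Place $\Sigma(a_e)$ with its axis along $p_ip_j$ and its waist $\{t=0\}$ centred at $o_e$. Fix $\rho>0$. At distances between $\rho$ and $\frac15$ from the axis, the two sheets next to the waist are graphs over the plane of the waist. By Lemma \ref{lem:del}(ii) and (iv), they differ from the two spheres by $O_\rho(\sqrt{a_e})$ in $C^k$, for every $k$.

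Inside $B(o_e,\frac14)$ we replace the spheres by the unduloid up to distance $\frac1{10}$ from the axis. We call this part the \emph{neck} $e$. Between distances $\frac1{10}$ and $\frac15$ we interpolate the graphs with a fixed cut-off function. The result is a $G$-invariant embedded surface $\Sigma=\pp\cO$, with outer normal $\nu$. The flat discs spanning the waists divide $\cO$ into pieces $\cO_i$, and the waists divide $\Sigma$ into pieces $\Sigma_i$. We have $\cO_i\subset B(p_i,2)$ and $|\cO_i\triangle B_i|=o(1)$.

We extend $x$ by the value $\frac1{10}$ outside the necks. We define the norms \eqref{norm} on $\Sigma$ with the charts of the unduloids on the necks, and charts of a fixed size elsewhere. By construction,
\begin{equation}\label{error}
\|x^2(H_\Sigma-2)\|_0\le C\gamma^{5/12}.
\end{equation}

The necks will have to move by more than their own size, and displacements may add up along the cluster. The following notion allows for both effects. A vector field $u$ on $\Sigma$ is \emph{$\delta$-controlled} if there are vectors $v_i$ and Killing fields $\xi_e$ such that
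\begin{itemize}
\item $|v_i-v_j|\le\delta|p_i-p_j|$ for all $i,j$;
\item $|\xi_e(o_e)-v_i|+|D\xi_e|\le\delta$ for $i\in e$;
\item $\|u-\xi_e\|_2\le\delta$ on the neck $e$, and $\|u-v_i\|_{C^{2,\alpha}}\le\delta$ on $\Sigma_i\cap\{x\ge\frac1{80}\}$.
\end{itemize}
For such a field, $\|Du\|_{C^{1,\alpha}}\le C\delta x$ on each chart. Since $x\ge c\gamma$, \eqref{local} gives, for $\delta<r$,
\begin{equation}\label{Qcl}
\|Q[u]\|_0\le C\gamma^{-1/3}\delta^2 .
\end{equation}

\section{Estimates for the interaction term}\label{sec4}

This section is devoted to the next two propositions, and to a refinement near the cylinder.

\begin{prop}\label{prop:N}
For real symmetric $h$ with $\|h\|_2<r\tau$, the surface $\tilde Y+h\tilde\nu$ is embedded and bounds a solid torus $\tilde\Omega_h$. Write $N_h=N_{\tilde\Omega_h}\circ(\tilde Y+h\tilde\nu)$ and
$$
F(h)=x^2\big(N_h-N_h(0,0)\big),\qquad \mathcal B(h)=3N_h(0,0)\,\mathcal V(h)-\frac5nD(\tilde\Omega_h).
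$$
Then $F$ and $\mathcal B$ extend holomorphically to $\|h\|_2<r\tau$, and there
\begin{equation}\label{estB}
\begin{gathered}
\|F(h)\|_0\le C,\qquad {\rm Re}\,\mathcal B(h)\ge c\log n,\\
\mathcal B(h)=\frac{V^2}T\log n+O\Big(1+\frac{\|h\|_2}\tau\log n\Big).
\end{gathered}
\end{equation}
\end{prop}

\begin{prop}\label{prop:Ncl}
On the surface $\Sigma$ of \S\ref{sec:cl}, a $\delta$-controlled field has Lipschitz constant at most $C\gamma^{-1/3}\delta$ for the Euclidean distance. If $\delta<r\gamma^{1/3}$, the potential $N[u]$ of Lemma \ref{lem:coul} below satisfies $\|x^2N[u]\|_0\le C\log n$.
\end{prop}

Both rest on two lemmas.

\begin{lemma}\label{lem:coul}
Let $\cO$ be a bounded open set with $|\cO\cap B(y,s)|\le C_0s$ for all $y\in\R^3$ and $s\ge1$. Let $u:\pp\cO\to\R^3$ satisfy $\Lip u<r$. Then ${\rm id}+u$ extends to a bi-Lipschitz homeomorphism $\Psi$ of $\R^3$ with $\Lip(\Psi-{\rm id})\le C\Lip u$.

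The function $N[u]=N_{\Psi(\cO)}\circ\Psi$ and the number $D[u]=D(\Psi(\cO))$ extend holomorphically to complex $u$ with $\Lip u<r$. With $C=C(C_0)$ they satisfy
$$
\Lip N[u]\le C,\qquad |N[u]|+|\cO|^{-1}|D[u]|\le C\log(2+|\cO|).
$$
\end{lemma}

\begin{proof}
Whitney's operator \cite[Ch.~VI, \S2]{Stein} extends Lipschitz functions linearly from a closed subset of $\R^3$ to $\R^3$, and multiplies Lipschitz constants by at most an absolute factor. Let $\psi$ be the extension of $u$, let $\Psi={\rm id}+\psi$, and choose $r$ so that $\Lip\psi\le\frac14$. For real $u$ the map $\Psi$ is bi-Lipschitz, and
$$
N[u](y)=\int_\cO\frac{\det D\Psi(y')\,dy'}{\sqrt{w\cdot w}},\qquad D[u]=\frac12\int_\cO N[u]\det D\Psi ,
$$
where $w=\Psi(y)-\Psi(y')$. For complex $u$, the bilinear product satisfies $w\cdot w=|y-y'|^2(1+\zeta)$ with $|\zeta|\le\frac9{16}$. So the principal square root defines a holomorphic extension. The integrand of $N[u]$ is $O(|y-y'|^{-1})$, and its gradient in $y$ is $O(|y-y'|^{-2})$. Summing over dyadic shells, we find
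$$
\int_\cO|y-y'|^{-2}\,dy'\le C,\qquad \int_\cO|y-y'|^{-1}\,dy'\le C\log(2+|\cO|).
$$
This proves the bounds.
\end{proof}

If $\cO$ is $G$-invariant and $u$ is equivariant, we average $\psi$ over $G$. Then $\Psi$ is equivariant too.

The second lemma prevents the two sheets of a neck from crossing.

\begin{lemma}\label{lem:gap}
Let $u$ be defined on $\Sigma(a)$, or on a part $|t|\le t_1$ of it, and suppose that $|u|+|\pp_tu|+|\pp_\theta u|\le x^{4/3}$. Then $\Lip u\le C\tau^{-1/3}$ for the Euclidean distance.
\end{lemma}

\begin{proof}
Take two points with $x(t)\ge x(t')$ and $|\theta-\theta'|\le\pi$. Let $d=\min\{1,|t-t'|+|\theta-\theta'|\}$. The values of $u$ at these points differ by at most $Cx(t)^{4/3}d$.

The function $z'=x^2+\tau$ changes by a bounded factor on unit intervals. So the vertical distance between the points is at least $cz'(t)\min\{1,|t-t'|\}$. Their horizontal distance is at least $cx(t)|\theta-\theta'|$, and $x\ge z'$. Their distance is therefore at least $c(x(t)^2+\tau)d$. Finally, $x^{4/3}\tau^{1/3}\le x^2+\tau$.
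\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:N}]
Since $\Phi$ is bi-Lipschitz, Lemma \ref{lem:gap} gives $\Lip(h\tilde\nu)\le C\tau^{-1/3}\|h\|_2$ on the coiled unduloid. We apply Lemma \ref{lem:coul} to $\cO=\tilde\Omega_0$. It gives embeddedness, holomorphy and $|\mathcal B(h)|\le C\log n$. The function $N_h$ is symmetric and one period has bounded diameter, so the Lipschitz bound gives $\|F(h)\|_0\le C$.

Now let $h=0$. For $|k|\le n/2$, the $k$-th period of $\tilde\Omega_0$ has volume $V+O(1/n)$. Its points are at distance $2R\sin(\pi|k|/n)+O(1)$ from $\tilde Y(0,0)$. Hence
$$
N_0(0,0)=2\sum_{1\le k\le n/2}\frac V{2R\sin(\pi k/n)}+O(1)=\frac{2V}T\log n+O(1).
$$
By symmetry and the Lipschitz bound, the potential has the same expansion at every point of $\tilde\Omega_0$. Thus
$$
\mathcal B(0)=\Big(3-\frac52\Big)\frac{2V^2}T\log n+O(1).
$$
Cauchy's estimate gives the expansion in \eqref{estB}. The lower bound follows after decreasing $r$.
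\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Ncl}]
For two points of the same neck we apply Lemma \ref{lem:gap} to $u-\xi_e$. For points of $\Sigma_i$ and $\Sigma_j$ at distance at least $c$, we use that the values of $u$ differ by at most $C\delta(1+|p_i-p_j|)$. If $c$ is small, any other two points lie in one set $\Sigma_i\cap\{x\ge\frac1{80}\}$, and they are joined there by a path of length comparable to their distance. This proves the first claim. The second follows from Lemma \ref{lem:coul}, which applies by (A1).
\end{proof}

\subsection*{Necklaces near the cylinder}
As $\ve\to0$ the linear problem degenerates, and we must keep track of how much a function depends on $t$. For small $\ve$ we use the variable $s=\pi t/\ell$. The norms \eqref{norm} are then uniformly equivalent to the H\"older norms on a fixed torus.

Write $\bar f(\theta)=f(0,\theta)$ and $f=\bar f+\ve\hat f$. For a small absolute constant $\ve_0$, define
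$$
\|f\|_k^*=\begin{cases}\|\bar f\|_{C^{k,\alpha}}+\|\hat f\|_{C^{k,\alpha}}&\hbox{if }0<\ve\le\ve_0,\\ \|f\|_k&\hbox{if }\ve>\ve_0 .\end{cases}
$$

\begin{lemma}\label{lem:star}
After decreasing $r$, the bounds for $Q$, $P$ and $F$ in Propositions \ref{prop:H} and \ref{prop:N} hold with starred norms on both sides. In the coordinates $(\bar h,\hat h)$ and $(\bar f,\hat f)$, the three maps extend continuously to $\ve=0$.
\end{lemma}

\begin{proof}
By \eqref{ode} and \eqref{periods}, $Y$ and $\tilde Y=X\circ Y$, as functions of $(s,\theta)$, are holomorphic in $\ve$ near $0$. The estimate \eqref{near} persists for complex $\ve$. Hence $Q$ and $P$ are holomorphic in $(\ve,h)$ for $|\ve|<2\ve_0$ and $\|h\|_{C^{2,\alpha}}<r$, with bounds $C$ and $C/n$.

The same holds for $F$, with bound $C$. To see this, regard $\tilde Y+h\tilde\nu$ as a displacement of the round torus $\tilde Y|_{\ve=0}$. By \eqref{near} and equivariance, the derivatives of the displacement are $O(|\ve|+\|h\|_{C^{2,\alpha}}+1/n)$. Intrinsic and Euclidean distances on that torus are comparable, so Lemma \ref{lem:coul} applies.

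Let $f(\ve,h)$ be one of the three maps, and $M$ its bound. If $\ve=0$ and $h=\bar h$, then $Y+h\nu$ is a cylinder and $\tilde Y+h\tilde\nu$ is a surface of revolution. So $f(0,\bar h)$ does not depend on $s$. This holds for real $\bar h$, and hence for complex $\bar h$. Consequently the holomorphic function
$$
\zeta\mapsto(f-\bar f)(\zeta,\bar h+\zeta\hat h),\qquad |\zeta|<2\ve_0,
$$
vanishes at $\zeta=0$. By the Schwarz lemma, its quotient by $\zeta$ is holomorphic and bounded by $CM$. Taking $\zeta=\ve$ gives $\|f\|_0^*\le CM$, as well as the extension to $\ve=0$. Since $\tau\ge c$ here, and $Q$ vanishes to second order at $h=0$, the stated bounds follow.
\end{proof}

\section{Inverting the Jacobi operator}\label{sec5}

We first solve $Lh=f$ across a single neck. By the \emph{low modes} we mean the components along $1$, $\cos\theta$ and $\sin\theta$.

\begin{lemma}\label{lem:neck}
Let $f$ be $2\ell$-periodic in $t$, with $\|f\|_0<\infty$. There is a unique solution of $Lh=f$ whose low modes have zero Cauchy data at $t=0$ and whose remaining part $h^\perp$ is $2\ell$-periodic. On the charts with $|t_0|\le\ell$ it satisfies $\|h\|_2\le C\|f\|_0$.
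\end{lemma}

\begin{proof}
Assume $\|f\|_0=1$. A low mode solves $w''=(k^2-q)w+O(x^{4/3})$ with $k\in\{0,1\}$. So $\omega=|w|+|w'|$ satisfies $\omega'\le(1+q)\omega+Cx^{4/3}$. By Gronwall's inequality and Lemma \ref{lem:del}(i),
$$
\omega(t)\le C\int_0^te^{t-t'}(ae^{t'})^{4/3}\,dt'\le Cx(t)^{4/3},\qquad 0\le t\le\ell+2 .
$$
The same holds for negative $t$.

On the remaining modes $-L$ is coercive, since $q\le2<4$. So $h^\perp$ exists and is unique. Where it is positive, $\psi(t)=\|h^\perp(t,\cdot)\|_{L^2(S^1)}$ satisfies
$$
\psi''\ge(4-q)\psi-Cx^{4/3}\ge2\psi-Cx^{4/3}.
$$
From $x''\le x$ and $|x'|\le x$ we get $(x^{4/3})''\le\frac{16}9x^{4/3}$. At a positive maximum of $\psi/x^{4/3}$ we therefore have $\psi''\le\frac{16}9\psi$, and so $\frac29\psi\le Cx^{4/3}$. Thus $\psi\le Cx^{4/3}$ everywhere. Since $q$ and $q'$ are uniformly bounded, interior elliptic estimates finish the proof.
\end{proof}

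\subsection{Necklaces}
A symmetric function has only two low modes, $h_0(t)$ and $h_1(t)\sin\theta$. Put
$$
\mu(w)=a^{-2}w(0)-b^{-2}w(\ell).
$$
We consider the problem
\begin{equation}\label{lin}
Lh+\sigma x^2+\beta x^3\sin\theta=f,\qquad h_1(0)=0,\qquad \mu(h_0)=0 .
\end{equation}

\begin{prop}\label{prop:lin}
Let $0<a<\frac12$, and let $f\in C^{0,\alpha}$ be symmetric. Then \eqref{lin} has a unique solution $(h,\sigma,\beta)$ with $h$ symmetric and $\sigma,\beta\in\R$. It satisfies
$$
\|h\|_2^*+|\sigma|+|\beta|\le C\|f\|_0^* .
$$
\end{prop}

\begin{proof}
Lemma \ref{lem:neck} deals with $h^\perp$. A solution of the equation for a low mode is even and $2\ell$-periodic exactly when its derivative vanishes at $0$ and at $\ell$.

\smallskip
\emph{The mode $\sin\theta$.} Here $h_1$ has zero Cauchy data at $0$. Since $\nu_2$ is a Jacobi field, $\phi=z'/x$ solves the homogeneous equation. Also $0<\phi\le1$, $\phi(\ell)=1$ and $\phi'(\ell)=0$. Hence
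$$
h_1'(\ell)=\int_0^\ell(f_1-\beta x^3)\phi\,dt=\int_0^\ell f_1\phi\,dt-\frac{\beta V}{2\pi}.
$$
This vanishes for exactly one $\beta$, and $|\beta|\le C\|f\|_0$. Lemma \ref{lem:neck} then bounds $h_1$.

\smallskip
\emph{The constant mode.} Varying the neck size and dilating produce the even functions
$$
W=a^2\,\pp_aY\cdot\nu,\qquad U=(Y-a\,\pp_aY)\cdot\nu,\qquad LW=0,\quad LU=2x^2 .
$$
They satisfy $W(0)=a^2$, $W(\ell)=-a^2$, $U(0)=0$ and $U(\ell)=1$. The Gronwall argument above shows that they are bounded in the norm $\|\cdot\|_2$ on the charts with $|t_0|\le\ell$.

The surfaces $\Sigma(a)-\frac T2\bfe_3$ are all symmetric in the plane $y_3=0$. Therefore $W-\frac12a^2\dot T\nu_3$ and $U-\frac12(T-a\dot T)\nu_3$ are even about $t=\ell$. Since $\nu_3'(\ell)=-x''(\ell)/b=\ve$, Lemma \ref{lem:del}(ii) gives
$$
W'(\ell)=\tfrac12\ve a^2\dot T\ge0,\qquad U'(\ell)=\tfrac12\ve(T-a\dot T)\ge\ve .
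$$
We have $\mu(W)=1+a^2/b^2\in[1,2]$ and $\mu(U)=-b^{-2}$. So $Z=\mu(W)U+b^{-2}W$ satisfies
$$
\mu(Z)=0,\qquad Z'(\ell)\ge\ve,\qquad LZ=2\mu(W)x^2 .
$$
Let $w$ solve $Lw=f_0$ with zero Cauchy data at $0$. The even solutions of $Lh_0+\sigma x^2=f_0$ with $\mu(h_0)=0$ are
\begin{equation}\label{h0}
h_0=w-\frac{\mu(w)}{\mu(W)}\,W+kZ,\qquad \sigma=-2\mu(W)k,\qquad k\in\R .
\end{equation}
Exactly one $k$ gives $h_0'(\ell)=0$, and $|k|\le C\|f\|_0/\ve$. This proves existence and uniqueness, and the estimate for $\ve>\ve_0$.

\smallskip
\emph{The estimate for $\ve\le\ve_0$.} At $\ve=0$ we have $W=\frac14\cos t$ and $U=\frac12(1-\cos t)$, so $Z=1$. Hence $Z-Z(0)=O(\ve)$ in $C^{2,\alpha}$ on bounded intervals, and \eqref{h0} gives
\begin{equation}\label{weak}
\|h\|_2^*+|\sigma|+|\beta|\le C\ve^{-1}\|f\|_0 .
\end{equation}
Now write $f=\bar f+\ve\hat f$. There are numbers $\sigma_0,\beta_0$ and a function $g(\theta)$ without low modes, all bounded by $C\|\bar f\|_{C^{0,\alpha}}$, such that
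$$
g''+g+\tfrac14\sigma_0+\tfrac18\beta_0\sin\theta=\bar f .
$$
Since $x=\frac12+O(\ve)$ and $q=1+O(\ve)$, the triple $(h-g,\sigma-\sigma_0,\beta-\beta_0)$ solves \eqref{lin} with a right-hand side whose norm $\|\cdot\|_0$ is at most $C\ve\|f\|_0^*$. We conclude by applying \eqref{weak} to this triple.
\end{proof}

\subsection{Clusters}
Fix a $G$-invariant cut-off function $\chi\ge0$, with uniformly bounded derivatives, which vanishes on the balls $B(o_e,\frac14)$ and equals $1$ outside the balls $B(o_e,\frac13)$. The matrices $\int_{\pp B_i}\chi\,\nu\otimes\nu$ are uniformly positive definite. Given vectors $\beta_i$, we write $\chi\beta\cdot\nu$ for the function equal to $\chi\beta_i\cdot\nu$ on $\Sigma_i$.

\begin{prop}\label{prop:lincl}
For small $\gamma$ there are linear maps $f\mapsto u[f]$ and $f\mapsto(\beta_i)$, defined on $G$-invariant functions and with equivariant values, with the following properties. The field $u[f]$ is $C\|f\|_0$-controlled, and
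$$
\Lambda u[f]=f-Ef+x^2\chi\,\beta\cdot\nu,\qquad \|Ef\|_0\le\tfrac14\|f\|_0 .
$$
\end{prop}

\begin{proof}
Assume $\|f\|_0=1$. Let $\eta_\rho$ be a fixed smooth function of $x/\rho$, equal to $1$ for $x\le\rho$ and to $0$ for $x\ge2\rho$. Put $\eta=\eta_{1/40}$.

\smallskip
\emph{Step 1: the necks.} On the neck $e$, extend $\eta f$ by zero to a full period of $\Sigma(a_e)$. Let $h_e$ solve $Lh_e=\eta f$ as in Lemma \ref{lem:neck}. The field $u^1=\sum_e\eta h_e\nu$ is $C$-controlled. The function $g=x^{-2}(f-\Lambda u^1)$ vanishes for $x\le\frac1{40}$ and is bounded in $C^{0,\alpha}$.

\smallskip
\emph{Step 2: the spheres.} Fix a small $\rho>0$. By projecting parallel to the axes of the necks, we identify $\Sigma_i\cap\{x\ge\rho\}$ with the corresponding part of $\pp B_i$. As $\gamma\to0$, this identification tends smoothly to the identity, uniformly in $i$. In particular we may regard $g$ as a function on $\pp B_i$.

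Choose $\beta_i$ so that $g+\chi\beta_i\cdot\nu$ is orthogonal on $\pp B_i$ to the components of $\nu$, which span the kernel of $\Delta+2$. Let $w_i$ be the solution of
$$
(\Delta+2)w_i=g+\chi\beta_i\cdot\nu\quad\hbox{on }\pp B_i
$$
that is orthogonal to this kernel. Then $|\beta_i|+\|w_i\|_{C^{2,\alpha}}\le C$.

\smallskip
\emph{Step 3: rigid motions.} Let $(v_i)$ be given by (A2) for the data $d_e=w_i(o_e)+w_j(o_e)$, $e=\{i,j\}$. Put
$$
k_{ij}=v_i+w_i(o_e)\,\bfn_{ij}+\nabla w_i(o_e).
$$
On $\pp B_i$, the functions $k_{ij}\cdot\nu$ and $w_i+v_i\cdot\nu$ agree to first order at $o_e$. By the choice of $(v_i)$ we have $(k_{ji}-k_{ij})\cdot\bfn_{ij}=0$. Therefore the Killing field
$$
\xi_e(y)=\tfrac12(k_{ij}+k_{ji})+\tfrac12\big(\bfn_{ij}\times(k_{ji}-k_{ij})\big)\times(y-o_e)
$$
takes the values $k_{ij}$ at $p_i$ and $k_{ji}$ at $p_j$. It follows that $\xi_e\cdot\nu=k_{ij}\cdot\nu$ on $\pp B_i$, and likewise on $\pp B_j$. Moreover $|\xi_e(o_e)-v_i|+|D\xi_e|\le C$.

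On $\Sigma_i$ and on $\pp B_i$, let $\xi=\eta\xi_e+(1-\eta)v_i$ near $o_e$, and $\xi=v_i$ elsewhere. On $\pp B_i$ put
$$
h=w_i+(v_i-\xi)\cdot\nu .
$$
This function is bounded in $C^{2,\alpha}(\pp B_i)$, and it vanishes with its gradient at the contact points. So its $C^{2,\alpha}$ norm on a chart is $O(x^2)$. On $\Sigma$ we define
$$
u^2=\xi+(1-\eta_\rho)h\,\nu,\qquad u[f]=u^1+u^2 .
$$
If $\gamma$ is small in terms of $\rho$, this field is $C$-controlled with $C$ independent of $\rho$. Each step is linear and commutes with $G$.

\smallskip
\emph{Step 4: the error.} We have $Ef=x^2(g+\chi\beta\cdot\nu)-\Lambda u^2$. On charts that meet $\{x\le2\rho\}$, the functions $g$ and $\chi$ vanish and $\xi$ is a Killing field. There $Ef=-L((1-\eta_\rho)h)=O(x^2)$, which contributes at most $C\rho^{2/3}$ to $\|Ef\|_0$.

On the other charts $\eta_\rho=0$. If $\Sigma_i$ were exactly $\pp B_i$ there, we would have $u^2\cdot\nu=w_i+v_i\cdot\nu$ and $Ef=0$. Now $\Lambda$ annihilates $v_i$, and $u^2-v_i$ is bounded in $C^{2,\alpha}$. So these charts contribute $o(1)$ for fixed $\rho$. We choose first $\rho$ and then $\gamma$ small.
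\end{proof}

\section{Solution of the full problem}\label{sec6}

\subsection{Proof of Theorem \ref{teo3}}
Differentiating the energy under dilations gives the well-known identity
\begin{equation}\label{virial}
\int_{\pp\Omega}(H+\gamma N_\Omega-\lambda)\,y\cdot\nu=2\Per(\Omega)+5\gamma D(\Omega)-3\lambda|\Omega| ,
\end{equation}
valid for every bounded $C^2$ domain. Take $\Omega=\tilde\Omega_h$ and write $\lambda=2+\sigma+\gamma N_h(0,0)$. The right-hand side becomes
$$
n\,\big[\,2\mathcal A(h)-3(2+\sigma)\mathcal V(h)-\gamma\mathcal B(h)\big].
$$
This tells us how to choose $\gamma$. For $w=(h,\sigma)$, with $\|w\|=\|h\|_2^*+|\sigma|$, we put
\begin{equation}\label{Gamma}
\Gamma(w)=\frac{2\mathcal A(h)-3(2+\sigma)\mathcal V(h)}{\mathcal B(h)}=\frac{2\pi\tau T+O(\tau/n+\|w\|)}{\mathcal B(h)}.
\end{equation}
The second equality comes from Proposition \ref{prop:H} and Lemma \ref{lem:del}(iii).

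\smallskip
\emph{The projected problem.} Let $a<\frac12$, and let $\mathcal T f=(h,\sigma)$ be given by Proposition \ref{prop:lin}. We solve
\begin{equation}\label{fix}
w=\mathcal T\big(Q(h)+P(h)+\Gamma(w)F(h)\big).
\end{equation}
By Lemma \ref{lem:star}, \eqref{estB} and \eqref{Gamma}, the map $P+\Gamma F$ is holomorphic on $\|w\|<r\tau$ and is bounded there by $C\tau/\log n$ in the norm $\|\cdot\|_0^*$. So it is $C/\log n$-Lipschitz on the ball of half that radius. The derivative of $Q$ is $O(\|w\|)$.

Hence there are absolute constants $r'$ and $n_0$ such that, for $n\ge n_0$, the right-hand side of \eqref{fix} maps the ball $\|w\|\le r'\tau$ into itself with Lipschitz constant $\frac12$. Its fixed point satisfies
\begin{equation}\label{estw}
\|w\|\le\frac{C\tau}{\log n}.
\end{equation}
By \eqref{estB} and \eqref{Gamma},
$$
\gamma:=\Gamma(w)=\frac{2\pi\tau T^2}{V^2\log n}\Big(1+O\Big(\frac1{\log n}\Big)\Big)>0 .
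$$
Together with $|\tilde\Omega_h|=n\mathcal V(h)$, this gives the estimates of the theorem.

\smallskip
\emph{The multiplier $\beta$ vanishes.} By \eqref{expH}, \eqref{lin} and \eqref{fix},
$$
H+\gamma N_{\tilde\Omega_h}-\lambda=\beta\,x\sin\theta\quad\hbox{on }\pp\tilde\Omega_h .
$$
We chose $\gamma$ so that the right-hand side of \eqref{virial} is zero. Hence
$$
\beta\int_{\pp\tilde\Omega_h}x\sin\theta\ y\cdot\nu=0.
$$
All periods contribute equally to this integral. By \eqref{near} and \eqref{estw}, the period $|t|\le\ell$ contributes
$$
R\Big(\int_{-\ell}^\ell\!\int_0^{2\pi}x^2z'\sin^2\theta\,d\theta\,dt+O\Big(\frac1{\log n}\Big)\Big)=R\Big(V+O\Big(\frac1{\log n}\Big)\Big)>0 .
$$
So $\beta=0$, and $\tilde\Omega_h$ solves \eqref{ELg}.

The map $\Phi$ is an isometry on each of the symmetry planes $y_3=0$ and $y_3=T/2$. The cross-sections at $t=0$ and $t=\ell$ are therefore bounded by plane radial graphs, of radii $a+h(0,\theta)$ and $b+h(\ell,\theta)$. By \eqref{estw},
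$$
|h(\ell,\theta)-h(0,\theta)|\le C\ve/\log n<b-a .
$$
So the first cross-section is the smaller one.

\smallskip
\emph{Continuity.} Let $a_k\to a\in(0,\frac12)$, and use the variable $s=\pi t/\ell$. By \eqref{estw}, a subsequence of the fixed points converges in $C^2$. The limit solves \eqref{fix} for the parameter $a$. It satisfies \eqref{estw}, with a larger absolute constant if $\ve=\ve_0$, where the norm changes. For $n_0$ large it thus lies in the ball where the fixed point is unique. This proves continuity on $(0,\frac12)$.

\smallskip
\emph{The endpoint $a=\frac12$.} In the variable $s$, the three left-hand sides in \eqref{lin} define a Fredholm operator of $(h,\sigma,\beta)$. It is holomorphic in $\ve$ near $0$ and invertible for $\ve>0$. By the analytic Fredholm theorem, its inverse is meromorphic at $\ve=0$. The same is then true of $\mathcal T$ written in the coordinates $(\bar f,\hat f)$ and $(\bar h,\hat h,\sigma)$. In these coordinates $\mathcal T$ is bounded for $0<\ve\le\ve_0$, by Proposition \ref{prop:lin}. So it has no pole.

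By Lemma \ref{lem:star}, the maps in \eqref{fix} now converge pointwise as $\ve\to0$. They are $\frac12$-contractions of one fixed ball, so their fixed points converge as well. Hence $\gamma$, $\lambda$ and $h=\bar h+\ve\hat h$ have limits, and the limit of $h$ does not depend on $s$. The equation and the estimates pass to the limit, and the limit surface is embedded by Proposition \ref{prop:N}. \qed

\begin{remark}\label{rem:sharp}
Consider any solutions $\tilde\Omega_h$ of \eqref{ELg} with $n\to\infty$, $a=a_n\in(0,\frac12]$, and symmetric $h$ with $\|h\|_2=o(\tau)$. Evaluating the equation at $t=\ell$ gives $\sigma=o(\tau)+O(\gamma)$. The identity \eqref{virial} forces $\gamma\mathcal B(h)=2\pi\tau T+o(\tau)+O(\gamma)$. The mass is therefore $(1+o(1))\cM(a)\,n/\log n$, which is at most $(2\pi+o(1))\,n/\log n$.
\end{remark}

\subsection{Proof of Theorem \ref{teo4}}

\emph{The projected problem.} Fix parameters as in \eqref{param}. We look for a $G$-invariant function $f$ on $\Sigma$ such that
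\begin{equation}\label{fixcl}
f=Ef+x^2(H_\Sigma-2)+Q[u[f]]+\gamma x^2N[u[f]],\qquad \|f\|_0\le\gamma^{2/5}.
\end{equation}
The second term on the right is $O(\gamma^{5/12})=o(\gamma^{2/5})$, by \eqref{error}. The third vanishes at $f=0$ and has Lipschitz constant $O(\gamma^{1/15})$, by \eqref{Qcl}. The fourth is holomorphic and $O(\gamma^{5/6})$ on $\|f\|_0<r\gamma^{1/3}$, by Proposition \ref{prop:Ncl} and \eqref{sizes}. So its Lipschitz constant is $O(\gamma^{1/2})$. The contraction principle gives a unique solution of \eqref{fixcl}.

Let $u=u[f]$, and let $\Psi$ be the equivariant extension of ${\rm id}+u$ from Lemma \ref{lem:coul}. Then $\Lip(\Psi-{\rm id})\le C\gamma^{1/15}$, and $\tilde\Omega=\Psi(\cO)$ has an embedded $C^{2,\alpha}$ boundary. By \eqref{local} and Proposition \ref{prop:lincl},
\begin{equation}\label{projcl}
(H+\gamma N_{\tilde\Omega}-2)\circ\Psi=-\chi\,\beta_i\cdot\nu\quad\hbox{on }\Sigma_i .
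\end{equation}

The solution depends continuously on $\vartheta=(\vartheta_0,(\vartheta_e))$. Indeed, identify the surfaces $\Sigma$ for nearby parameters by a smooth family of diffeomorphisms. Along a convergent sequence of parameters, the functions $f$ subconverge uniformly. The problems solved in Proposition \ref{prop:lincl} have unique solutions and uniform estimates, so the fields $u[f]$ subconverge in $C^2$ to the field associated with the limit. The limit solves \eqref{fixcl}, and it is unique.

\smallskip
\emph{The balance of forces.} Write $\tilde\Omega_i=\Psi(\cO_i)$, $\tilde\Sigma_i=\Psi(\Sigma_i)$ and $N=N_{\tilde\Omega}$. Let $\nu'$ be the outer normal of $\tilde\Omega_i$, and $\mathbf c$ the outer conormal of $\tilde\Sigma_i$. For $j\sim i$, let $\Delta_{ij}$ be the image under $\Psi$ of the disc spanning the waist. The divergence theorems on $\tilde\Sigma_i$ and in $\tilde\Omega_i$ give
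$$
\int_{\tilde\Sigma_i}H\nu'=-\int_{\pp\tilde\Sigma_i}\mathbf c,\qquad
\int_{\pp\tilde\Omega_i}(\gamma N-2)\nu'=\gamma\int_{\tilde\Omega_i}\nabla N=-\gamma\sum_{j\ne i}F_{ij},
$$
where
$$
F_{ij}=\int_{\tilde\Omega_i}\int_{\tilde\Omega_j}\frac{y-y'}{|y-y'|^3}\,dy'\,dy .
$$
Define the flux through a neck by
$$
\mathcal F_{ij}=\int_{\pp\Delta_{ij}}\mathbf c+\int_{\Delta_{ij}}(\gamma N-2)\nu'\quad\hbox{if }j\sim i,
$$
and put $\mathcal F_{ij}=0$ otherwise. The family $f^*_{ij}=\gamma F_{ij}+\mathcal F_{ij}$ is antisymmetric and equivariant. Multiplying \eqref{projcl} by $\nu'$ and integrating, we obtain the exact relation
\begin{equation}\label{balance}
\Big(\int_{\tilde\Sigma_i}\nu'\otimes\big((\chi\nu)\circ\Psi^{-1}\big)\Big)\beta_i=\sum_{j\ne i}f^*_{ij}.
\end{equation}
The matrix on the left is $\int_{\pp B_i}\chi\,\nu\otimes\nu+o(1)$, so it is invertible. By (A3), all the $\beta_i$ vanish as soon as $S_e(f^*)=0$ for every $e$. Also by (A3), $S(f^*)$ is a linear function of the sums $\sum_jf^*_{ij}$. By \eqref{balance} it is therefore continuous in $\vartheta$.

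\smallskip
\emph{Choice of the parameters.} We have $\Lip(\Psi-{\rm id})=o(1)$, $\cO_i\subset B(p_i,2)$ and $|\cO_i\triangle B_i|=o(1)$. A change of variables and Newton's theorem for balls then give
$$
F_{ij}=f^0_{ij}+o(1)\,|p_i-p_j|^{-2}.
$$
On the chart centred at the waist of the neck $e=\{i,j\}$ we have $Du=o(a_e)$. Hence $\int_{\pp\Delta_{ij}}\mathbf c=2\pi a_e(\bfn_{ij}+o(1))$. The integral over $\Delta_{ij}$ is $O(a_e^2)$. So, uniformly in $i$ and $j$,
$$
\gamma^{-1}f^*_{ij}=f^0_{ij}+\vartheta_{ij}s_{ij}\bfn_{ij}+o(1)\big(|p_i-p_j|^{-2}+s_{ij}\big),
$$
where the middle term is absent unless $i\sim j$. By uniqueness in (A3), $S_e$ takes the value $-\vartheta_es_e$ on that middle term. Using (A4) and $|\tilde\Omega|=(1+o(1))\frac{4\pi}3n$, we arrive at
$$
\frac{S_e(f^*)}{\gamma s_e}=1-\vartheta_e+o(1),\qquad 1-\frac{\gamma|\tilde\Omega|}m=1-\vartheta_0+o(1).
$$
Add $\vartheta_e$ and $\vartheta_0$, respectively, to these two expressions. For small $c_K$ we obtain a continuous map of the cube of parameters into itself, with one coordinate $\vartheta_e$ for each orbit of edges. By Brouwer's theorem it has a fixed point.

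At that point $S(f^*)=0$, $\gamma|\tilde\Omega|=m$, and all the parameters are $1+o(1)$. Hence the $\beta_i$ vanish, and \eqref{projcl} is \eqref{ELg} with $\lambda=2$. Finally, $\pp\tilde\Omega$ is homeomorphic to $\Sigma$, which is connected and whose genus is the number of edges minus $n-1$. \qed

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:del}]
(ii) The integrand of $T$ in \eqref{periods} is concave and nondecreasing in $a\in[0,\frac12]$, with $T=2$ at $a=0$ and $T=\pi$ at $a=\frac12$. Concavity gives $T-a\dot T\ge2$. The integrand equals $(\cos^2\phi+4\tau\sin^2\phi)^{1/2}$, which is at most $\cos\phi+2\sqrt a\sin\phi$.

(i) From $x+\tau/x=z'/x\le1$ we get $q\le2$. The function $w=\log x$ satisfies $w''=\tau^2x^{-2}-x^2$ and $w'(0)=w'(\ell)=0$. Hence $\int_0^\ell q=4\int_0^\ell x^2\le2T\le2\pi$. On $[0,\ell]$,
$$
0\le1-w'\le1-w'^2=(x+\tau/x)^2\le q .
$$
Integrating this gives the bounds for $x$.

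(iv) The function $x(\ell+\cdot)$ solves the equation in \eqref{ode} with Cauchy data $(b,0)$. It is therefore smooth in $a$ on bounded intervals. At $a=0$ it equals $1/\cosh t$, and the corresponding height is $\tanh t$.

(iii) By \eqref{ode}, $(xx')'=2x^2-(3x^2+\tau)z'$. We integrate over a period and use $A=2\pi\int x^2$ and $V=\pi\int x^2z'$. This gives $A=3V+\pi\tau T$.

If $\varrho(y_3)$ is the radius as a function of the height, then
$$
A-2V=2\pi\int_0^T\big(\varrho\sqrt{1+\varrho'^2}-\varrho^2\big)\,dy_3 .
$$
The function $\varrho$ is an extremal of this integral. At both ends $\varrho'=0$ and the integrand equals $\tau$. Hence $dA-2\,dV=2\pi\tau\,dT$, and so
$$
\frac{dV}{d\tau}=\pi\Big(\tau\frac{dT}{d\tau}-T\Big)\le-2\pi,
$$
because $T$ is also concave in $\tau$. The extreme values of $V$ are those of the unit ball and of the cylinder. Since $\tau$ and $T$ increase with $a$, so does $\cM$.
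\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:conf}]
For the regular $n$-gon, an equivariant family of vectors at the vertices is radial and is described by one number. A radial displacement $v$ lengthens each side by $2v\sin\frac\pi n$. A radial force $F$ is balanced by $S=F/(2\sin\frac\pi n)$. The Coulomb force points outwards, so $s_e>0$. All the conditions now hold with $K$ depending on $n$.

\smallskip
\emph{A configuration with Betti number $g$.} Let $J$ be a large absolute integer, to be fixed below. We use three kinds of points:
\begin{itemize}
\item the \emph{spine} $P_k=(2k,0,0)$, $0\le k\le k_*$, where $k_*=n-1-2\lceil g/2\rceil$;
\item for $1\le l\le\lfloor g/2\rfloor$, two \emph{side points} $(2lJ+1,\pm\sqrt3,0)$, each adjacent to $P_{lJ}$ and $P_{lJ+1}$;
\item if $g$ is odd, two \emph{end points} $(-\sqrt3,\pm1,0)$, adjacent to $P_0$ and to each other.
\end{itemize}
For $g\ge1$ we require $k_*\ge(\lfloor g/2\rfloor+1)J+1$, which holds if $n\ge C(g+1)$. The group $G$ is generated by the reflections in $y_2$ and in $y_3$. There are $n$ points and $g$ independent cycles. Non-adjacent points are at distance at least $2\sqrt3$, and (A1) holds.

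\smallskip
\emph{Condition} (A2). Put $v=0$ at $P_0$, and let $v$ increase by $d_e\bfe_1$ along each edge of the spine. At a side or end point with $y_2>0$, the two adjacent edges determine $v$ in the plane $y_3=0$ through a fixed invertible $2\times2$ system. The points with $y_2<0$ are treated by reflection. The required bound is clear.

\smallskip
\emph{Condition} (A3). Let $(F_1,F_2,0)=\sum_jf_{ij}$ be the total force at a point with $y_2>0$. At a side point, equilibrium means that the edges to $P_{lJ}$ and $P_{lJ+1}$ carry, respectively,
\begin{equation}\label{side}
S_-=\frac{F_2}{\sqrt3}+F_1,\qquad S_+=\frac{F_2}{\sqrt3}-F_1 .
\end{equation}
At an end point, the edges to $P_0$ and to the other end point carry, respectively,
\begin{equation}\label{end}
S'=-\frac{2F_1}{\sqrt3},\qquad S''=F_2+\frac{F_1}{\sqrt3}.
\end{equation}
On the spine all total forces are parallel to $\bfe_1$. The equations at $P_0,\dots,P_{k_*-1}$ determine the remaining $S_e$ one after another. The equation at $P_{k_*}$ then holds because the forces add up to zero. This proves (A3).

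Let $e=\{P_k,P_{k+1}\}$, and let $I$ be the set of points with $y_1\le2k$. Summing the equations over $I$ gives
\begin{equation}\label{spine}
S_e(f)=-\sum_{i\in I,\ j\notin I}f_{ij}\cdot\bfe_1-S_-,
\end{equation}
where $S_-$ is present only if side points are attached to $e$.

\smallskip
\emph{Condition} (A4). We omit the factor $(4\pi/3)^2$ in $f^0$. Since $\sum_{j\ne i}|p_i-p_j|^{-2}\le C$, the numbers \eqref{side} and \eqref{end} are bounded for $f=f^0$, independently of $J$.

At an upper side point all contributions to $F_2$ are nonnegative, and the two neighbours give $\sqrt3/4$. The contributions to $F_1$ from the points within distance $J$ cancel by symmetry, so $|F_1|\le C/J$. Hence $S_\pm\ge\frac14-C/J$.

At the upper end point all contributions to $F_1$ are nonpositive, and $P_0$ gives $-\sqrt3/8$. Hence $S'\ge\frac14$. The other end point contributes $\frac14$ to $S''$, and the side points contribute $O(1/J)$. The point $P_k$, which lies at a distance $d_k\ge2k+1$, contributes $-2k/(\sqrt3\,d_k^3)$. Therefore
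$$
S''\ge\frac14-\frac1{\sqrt3}\sum_{k\ge1}\frac1{(2k+1)^2}-\frac CJ=\frac14-\frac1{\sqrt3}\Big(\frac{\pi^2}8-1\Big)-\frac CJ\ge\frac1{10}
$$
for large $J$.

In \eqref{spine}, each term $-f^0_{ij}\cdot\bfe_1$ is positive and comparable to $|p_i-p_j|^{-2}$. Their sum is comparable to $\log(2+\min\{k,k_*-k-1\})$. When $S_-$ is present, this sum is at least $c\log J$, which exceeds $2S_-$ for large $J$. We now fix $J$. Then on the spine $s_e$ is comparable to $\sum_{i\in I,\,j\notin I}|p_i-p_j|^{-2}$, and $c\le s_e\le C\log n$ for all edges.

Finally, let $|f_{ij}|\le|p_i-p_j|^{-2}+s_{ij}$. The total forces at the side and end points are bounded. So \eqref{side} and \eqref{end} give $|S_e(f)|\le C\le Cs_e$ off the spine. On the spine, \eqref{spine} gives
$$
|S_e(f)|\le\sum_{i\in I,\ j\notin I}|p_i-p_j|^{-2}+s_e+C\le Cs_e .
$$
This proves (A4).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AdPM} A. Averkiou, M. del Pino, M. Musso, {\em An exact Delaunay flux identity for compact equilibria in the liquid drop model.} Preprint arXiv:2610.12689.

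\bibitem{BW} N. Bohr, J. A. Wheeler, {\em The mechanism of nuclear fission.} Phys. Rev. 56 (1939), 426--450.

\bibitem{B1} A. Butscher, {\em A gluing construction for prescribed mean curvature.} arXiv:0902.3499.

\bibitem{B2} A. Butscher, {\em CMC surfaces in Riemannian manifolds condensing to a compact network of curves.} arXiv:0910.4442.

\bibitem{BM} A. Butscher, R. Mazzeo, {\em Constant mean curvature hypersurfaces condensing to geodesic segments and rays in Riemannian manifolds.} arXiv:0812.3133.

\bibitem{CM} P. Caldiroli, M. Musso, {\em Embedded tori with prescribed mean curvature.} Adv. Math. 340 (2018), 406--458.

\bibitem{CG} O. Chodosh, M. Gianocca, {\em No compromise in the liquid drop model.} Preprint arXiv:2608.11517.

\bibitem{CMT} R. Choksi, C. Muratov, I. Topaloglu, {\em An old problem resurfaces nonlocally: Gamow's liquid drops inspire today's research and applications.} Notices Amer. Math. Soc. 64 (2017), 1275--1283.

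\bibitem{CP} R. Choksi, M. A. Peletier, {\em Small volume-fraction limit of the diblock copolymer problem: II. Diffuse-interface functional.} SIAM J. Math. Anal. 43 (2011), 739--763.

\bibitem{CR} M. G. Crandall, P. H. Rabinowitz, {\em Bifurcation from simple eigenvalues.} J. Funct. Anal. 8 (1971), 321--340.

\bibitem{DGM} F. De Regibus, M. Grossi, M. Musso, {\em Bifurcations in isoperimetric problems with nonlocal interactions.} Preprint arXiv:2604.19170.

\bibitem{dPFM} M. del Pino, R. L. Frank, M. Musso, {\em The double sphere solution in the liquid drop model.} Preprint arXiv:2609.00108.

\bibitem{dPMZ} M. del Pino, M. Musso, A. Z\'u\~niga, {\em Delaunay-like compact equilibria in the liquid drop model.} Arch. Ration. Mech. Anal. 249 (2025), Paper No. 74; arXiv:2409.14892.

\bibitem{Eells} J. Eells, {\em The surfaces of Delaunay.} Math. Intelligencer 9 (1987), 53--57.

\bibitem{Frank} R. L. Frank, {\em Non-spherical equilibrium shapes in the liquid drop model.} J. Math. Phys. 60 (2019), 071506.

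\bibitem{FKN} R. L. Frank, R. Killip, P. T. Nam, {\em Nonexistence of large nuclei in the liquid drop model.} Lett. Math. Phys. 106 (2016), 1033--1036.

\bibitem{Gamow} G. Gamow, {\em Mass defect curve and nuclear constitution.} Proc. R. Soc. Lond. A 126 (1930), 632--644.

\bibitem{Kap} N. Kapouleas, {\em Complete constant mean curvature surfaces in Euclidean three-space.} Ann. of Math. (2) 131 (1990), 239--330.

\bibitem{KM} H. Kn\"upfer, C. Muratov, {\em On an isoperimetric problem with a competing nonlocal term II: The general case.} Comm. Pure Appl. Math. 67 (2014), 1974--1994.

\bibitem{KKS} N. Korevaar, R. Kusner, B. Solomon, {\em The structure of complete embedded surfaces with constant mean curvature.} J. Differential Geom. 30 (1989), 465--503.

\bibitem{MP} R. Mazzeo, F. Pacard, {\em Constant mean curvature surfaces with Delaunay ends.} Comm. Anal. Geom. 9 (2001), 169--237.

\bibitem{RW1} X. Ren, J. Wei, {\em A toroidal tube solution to a problem involving mean curvature and Newtonian potential.} Interfaces Free Bound. 13 (2011), 127--154.

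\bibitem{RW2} X. Ren, J. Wei, {\em Double tori solution to an equation of mean curvature and Newtonian potential.} Calc. Var. Partial Differential Equations 49 (2014), 987--1018.

\bibitem{Stein} E. M. Stein, {\em Singular integrals and differentiability properties of functions.} Princeton University Press, 1970.

\bibitem{XuDu} Z. Xu, Q. Du, {\em Bifurcation and fission in the liquid drop model: a phase-field approach.} arXiv:2302.14449.

\end{thebibliography}
\end{document}
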